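\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\bd}{\bar d}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\E}{\mathbb E}
\newcommand{\Life}{\mathsf{Life}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Tri}{\mathsf{Triangle}}
\newcommand{\Pre}{\mathsf{Predict}}
\newcommand{\Cor}{\mathsf{Correct}}

\title{The Query Complexity of Approximating\\ the Minimum Vertex Cover Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the number of queries needed to
estimate the minimum vertex cover size of an $n$-vertex graph within a
factor of two and an additive error of $\eps n$. With degree and neighbor
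queries, in graphs of average degree $\bd\ge1$, for small $\eps$ and
sufficiently large $n$, this number is
\[
 \Theta\left(\frac{\bd}{\eps}
 +\frac{\sqrt{\bd}}{\eps^{3/2}\sqrt{\log(\bd/\eps)}}\right).
\]
The upper bound holds for every $n$, and the algorithm need not know $\bd$.
With vertex-pair queries the number is $\Theta(n/\eps)$ for
$1/n\le\eps\le1/4$. The best earlier bounds, due to Behnezhad
(\emph{FOCS 2021}), are $(\bd+1)/\eps^2$ and $n/\eps^3$, respectively, each
times a polylogarithmic function of $n$.

We also show that the recursive oracle for the random greedy maximal
matching, started at a random vertex, makes exactly $\bd$ calls in
expectation. The best earlier bound was $O(\bd\log n)$.
\end{abstract}

\section{Introduction}

The endpoints of a maximal matching form a vertex cover that is at most
twice as large as the smallest one. We ask how much of a graph has to be
read if only the \emph{size} of such a cover is wanted. Let $G=(V,E)$ be a
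simple graph with $n$ vertices, $m$ edges and average degree $\bd=2m/n$, and
let $\VC=\VC(G)$ be its minimum vertex cover size. For $0<\eps<1$, a number
$Z$ is a \emph{$(2,\eps)$-estimate} if
\[
 \VC\le Z\le 2\VC+\eps n .
\]
There are two standard forms of access to $G$. In the \emph{neighbor model}
an algorithm can ask for the degree of a vertex and for any entry of its
adjacency list. In the \emph{vertex-pair model} it can ask whether two
vertices are adjacent. In both models it knows the vertex set.

\paragraph{Previous work.}
Parnas and Ron~\cite{PR} introduced the problem. They gave an algorithm
whose complexity is quasi-polynomial in the maximum degree $d$, and a lower
bound of $\Omega(\bd)$ for constant $\eps$. Nguyen and Onak~\cite{NO}
proposed a local simulation of the random greedy matching, and Yoshida,
Yamamoto and Ito~\cite{YYI} used it to obtain the bound $O(d^4/\eps^2)$.
Onak, Ron, Rosen and Rubinfeld~\cite{ORRR} stated the bounds
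$\tilde O(\bd/\eps^4)$ and $\tilde O(n/\eps^4)$ for the two models. Chen,
Kannan and Khanna~\cite{CKK} later found a gap in their analysis (see the
account in~\cite{Beh}), and we use none of its claims.

Behnezhad~\cite{Beh} proved that the greedy oracle makes $O(\bd\log n)$
calls on average. From this he derived the bounds
$\tilde O((\bd+1)/\eps^2)$ and $\tilde O(n/\eps^3)$, where $\tilde O$ hides
powers of $\log n$. To our knowledge these are the best bounds known. They
leave open the dependence on $\eps$, and whether the logarithmic factors are
needed.

\paragraph{Our Results.}
We answer both questions. Define
\[
 \kappa=8+\frac{\bd}{\eps},\qquad
 Q(\bd,\eps)=\frac{\bd}{\eps}+\frac1\eps\sqrt{\frac{\kappa}{\ln\kappa}} .
\]

\begin{theorem}\label{thm:upper}
There are algorithms that, given $\eps$ and query access to $G$, output a
$(2,\eps)$-estimate with probability at least $9/10$. Their expected number
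of queries is $O(Q(\bd,\eps))$ in the neighbor model and $O(n/\eps)$ in the
vertex-pair model.
\end{theorem}

\begin{theorem}\label{thm:lower}
Consider algorithms that output a $(2,\eps)$-estimate with probability at
least $2/3$.
\begin{enumerate}
\item There is a constant $k_0$ such that if $\eps\le1/26$,
$\bd\ge k_0\eps$, and $n$ is sufficiently large in terms of $\bd$ and
$\eps$, then $\Omega(Q(\bd,\eps))$ queries are needed in the neighbor model
on graphs of average degree at most $\bd$.
\item If $1/n\le\eps\le1/4$, then $\Omega(n/\eps)$ queries are needed in the
vertex-pair model.
\end{enumerate}
\end{theorem}

Thus the complexity in the neighbor model is $\Theta(\bd/\eps)$ when
$\bd\ge1/\eps$. For constant $\bd$ it is
$\Theta(\eps^{-3/2}/\sqrt{\log(1/\eps)})$, which is less than the
$1/\eps^2$ samples needed to estimate the size of a given vertex set. Given
a bound on $\bd$, Markov's inequality turns the expected bounds into
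worst-case bounds with success probability $2/3$. The running times obey the
same bounds if real arithmetic and uniform or exponential sampling have unit
cost. Unlike the algorithms of~\cite{Beh}, ours do not also estimate the
maximum matching size, because they work with a fractional matching.

\paragraph{The Greedy Oracle.}
The algorithms of~\cite{NO,YYI,ORRR,Beh} rank the edges at random. To decide
whether a vertex is matched, they examine its edges by increasing rank and
recursively test whether the other endpoint is still free. We show in
Theorem~\ref{thm:greedy} that the expected number of calls from a random
vertex is exactly $\bd$. This does not by itself give
Theorem~\ref{thm:upper}, since $1/\eps^2$ such tests are too many.

\paragraph{Our Algorithm.}
We run the same recursion in continuous time, with fresh randomness in every
call. It then needs no data structure for consistency, and it samples
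exactly from the solution of a differential equation. Each vertex has a
random lifetime, and testing whether a random vertex is alive at time $t$
costs $O(1+\bd t)$ queries. The expected number $Y$ of vertices that die by
time $12$ lies between $\VC$ and $2\VC$.

The main observation is that $Y$ need not be estimated to within $\eps n$.
Informally, vertices that die near time $t$ have about $1/t$ living
neighbors. If there are $\delta n$ of them, they contain an independent set
of size about $\delta tn$, and so the range of correct answers is wider by
that amount. Early deaths are cheap to count, and late deaths may be counted
roughly.

Using this at each dyadic time scale would lose a factor of
$\log^2(1/\eps)$. Two further ideas remove the loss. First, we pass from
time $t$ to time about $t^{2/3}$ in one stage, by predicting deaths from the
state at time $t$ and then correcting the prediction. Second, a graph with
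many triangles has a better \emph{lower} bound on $\VC$, while a graph with
few triangles has independent sets that are larger by a logarithmic factor.
Adding a triangle count to $Y$ gains that factor in either case. The costs
of the stages then form a geometric series.

\paragraph{Other Related Work.}
Recursive tests with fresh randomness appear in the constant-factor
approximation of Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos~\cite{KMNT}.
Cohen and Roghani~\cite{CR} sample recursively from a deterministic
fractional matching to obtain near-exact estimates with $d^{O(1/\eps)}$
queries. Keevash~\cite{Kee} analyzes random greedy hypergraph matching
through a model with independent priorities. Our potential in
Section~\ref{sec:calls} is in the spirit of the one that Dalirrooyfard,
Makarychev and Mitrovi\'c~\cite{DMM} use for greedy independent sets.
Estimating a telescoping sum with a separate sample size for each term is
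the multilevel Monte Carlo method~\cite{Giles}.

\section{The Oracle-Based Algorithm}\label{sec:oracle}

Write $w\sim v$ for adjacency. Let $(f_v)_{v\in V}$ be the unique solution
of
\begin{equation}\label{eq:ode}
 f_v(0)=1,\qquad f_v'=-f_vD_v,\qquad\text{where } D_v=\sum_{w\sim v}f_w .
\end{equation}
Since $f_v(t)=\exp(-\int_0^tD_v)$, the solution exists for all $t\ge0$ and
takes values in $(0,1]$. Both $f_v$ and $D_v$ are nonincreasing. Hence so is
$-f_v'=f_vD_v$, and
\begin{equation}\label{eq:mono}
 t\,f_v(t)D_v(t)\le1-f_v(t).
\end{equation}
Throughout the paper we set
\[
 T=12,\qquad x_{uv}=\int_0^Tf_uf_v\,dt\quad(uv\in E),\qquad
 Y(t)=\sum_v(1-f_v(t)),\qquad Y=Y(T).
\]
By~\eqref{eq:ode}, $\sum_{u\sim v}x_{uv}=1-f_v(T)$. So $x$ is a fractional
matching, and $Y=2\sum_ex_e$.

A \emph{probe} from $v$ is defined as follows. In the neighbor model it
selects a uniform neighbor of $v$, and we put $r_v=\deg(v)$. In the
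vertex-pair model it selects a uniform vertex and discards it unless it is a
neighbor of $v$, and we put $r_v=n$. In both models, probes made at the
points of a Poisson process of rate $r_v$ select each neighbor at rate $1$.
Let $\bar r=\frac1n\sum_vr_v$, which is $\bd$ or $n$. Every call to a
procedure uses fresh randomness.

\begin{quote}
\textbf{The oracle $\Life(v,t)$.} Go through the points $s$ of a Poisson
process of rate $r_v$ on $[0,t]$ in increasing order, making a probe from
$v$ at each. If the probe selects a neighbor $w$, call $\Life(w,s)$. If that
call returns $\infty$, the probe is \emph{successful}: stop and return $s$.
If no probe is successful, return $\infty$.
\end{quote}
An execution with $j$ probes in all makes at most $2j+1$ queries.

\begin{lemma}\label{lem:life}
The expected number of probes made by $\Life(v,t)$, including recursive
ones, is at most $e^{nt}$. For $0\le s\le t$ we have
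$\Pr[\Life(v,t)>s]=f_v(s)$.
\end{lemma}
\begin{proof}
Times decrease along the recursion. So even without early stopping, the
expected number of probes at depth $j$ is at most $(nt)^j/j!$. Let
$h_v(s)=\Pr[\Life(v,s)=\infty]$. Without stopping at the top level, the
successful probes from $v$ form a Poisson process of intensity
$\sum_{w\sim v}h_w(s)$. Therefore
$\Pr[\Life(v,t)>s]=\exp(-\int_0^s\sum_{w\sim v}h_w)=h_v(s)$. Thus $h$
solves~\eqref{eq:ode}, and $h=f$.
\end{proof}

We also need to look for a living neighbor while time is held fixed.
\begin{quote}
\textbf{The procedure $\Scan(v,t)$.} Make a Poisson number of probes from
$v$, with mean $r_vt$. For each neighbor $w$ selected, call $\Life(w,t)$.
Return the first $w$ whose call returns $\infty$, and \emph{fail} if there
is none.
\end{quote}
The scan succeeds with probability $q_v=1-e^{-tD_v(t)}$, and it returns a
given neighbor $w$ with probability $q_vf_w(t)/D_v(t)$. Since
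$y/(1+y)\le1-e^{-y}\le y$ for $y\ge0$,
\begin{equation}\label{eq:scan}
 \frac{t f_w(t)}{1+tD_v(t)}\le\Pr[\Scan(v,t)=w]\le t f_w(t).
\end{equation}

Our algorithm calls procedures built from $\Life$ and $\Scan$ on random
vertices. Section~\ref{sec:calls} bounds the cost of the calls, and
Section~\ref{sec:slack} bounds the error that we can afford.
Section~\ref{sec:stage} describes one stage, and Section~\ref{sec:opt}
assembles the stages. The lower bounds are in Section~\ref{sec:lower}.

\section{Computing the Expected Number of Calls to the Oracle}
\label{sec:calls}

Let $c_v(t)$ be the expected total number of probes made by $\Life(v,t)$,
and let $B_v(t)=r_v+\sum_{w\sim v}c_w(t)$. Then $\Scan(v,t)$ makes at most
$tB_v(t)$ probes in expectation.

\begin{theorem}\label{thm:calls}
For all $t\ge0$, we have $\sum_vf_v(t)B_v(t)=n\bar r$ and
$\sum_vc_v(t)=n\bar rt$.
\end{theorem}
\begin{proof}
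A top-level probe at time $s$ is made exactly when no earlier one was
successful. This has probability $f_v(s)$ and is independent of the cost of
the probe. Hence $c_v(t)=\int_0^tf_vB_v\,ds$, and
$B_v'=\sum_{w\sim v}f_wB_w$. It follows that
\[
 \Big(\sum_vf_vB_v\Big)'
 =-\sum_vf_vD_vB_v+\sum_vf_v\sum_{w\sim v}f_wB_w=0 .
\]
The sum equals $n\bar r$ at time $0$. Integrating it gives the second
identity.
\end{proof}

The same cancellation applies to the greedy matching itself. We include the
statement, although we do not use it later. Rank the edges from $1$ to $m$.
The procedure $\Free(v,k)$ goes through the edges $vw$ of rank $j\le k$ by
increasing rank and calls $\Free(w,j-1)$ for each. It returns false as soon
as one call returns true, and otherwise it returns true. By induction on
$k$, it returns true exactly when the greedy matching on the first $k$ edges
leaves $v$ unmatched. This is the oracle of~\cite{Beh} without caching,
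and caching can only reduce the number of calls.

\begin{theorem}\label{thm:greedy}
For a uniform ranking and a uniform vertex $v$, the expected total number of
recursive calls made by $\Free(v,m)$ is exactly $\bd$.
\end{theorem}
\begin{proof}
Reveal the edges in order of rank. After $k$ steps let $\phi_v\in\{0,1\}$ be
the answer of $\Free(v,k)$, and let $\gamma_v$ be its number of recursive
calls. Put $\Phi_k=\sum_{(u,v)}\phi_u(1+\gamma_v)$, summed over both
orientations of all unrevealed edges. Revealing $uv$ increases $\gamma_u$ by
$\phi_u(1+\gamma_v)$, and symmetrically for $\gamma_v$. So the conditional
expected increase of $\sum_v\gamma_v$ in the next step is $\Phi_k/(m-k)$.

The term of $(u,v)$ remains in the sum for $m-k-1$ choices of the next edge.
If that edge is $zu$ with $z\ne v$, the term decreases by
$\phi_z\phi_u(1+\gamma_v)$. If it is $vz$ with $z\ne u$, the term increases
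by $\phi_u\phi_v(1+\gamma_z)$. For the other choices it is unchanged. The
total decrease and the total increase are the same sum over directed paths
of two unrevealed edges. Hence the conditional expectation of $\Phi_{k+1}$
is $\frac{m-k-1}{m-k}\Phi_k$. As $\Phi_0=2m$, we get $\E\Phi_k=2(m-k)$. Each
of the $m$ steps therefore adds $2$ to $\E\sum_v\gamma_v$.
\end{proof}

\section{Bounding the Slack in the Approximation}\label{sec:slack}

We assume that $G$ has an edge, since otherwise the statements of this
section are trivial. The following procedure supplies the triangle count.
\begin{quote}
\textbf{The procedure $\Tri(v)$.} Choose $s\in(0,1)$ with density
$1/(2\sqrt s)$. If $\Life(v,s)\ne\infty$, return $0$. Otherwise run
$\Scan(v,s)$ twice. Return $1$ if both scans succeed and their outputs are
adjacent, and $0$ otherwise.
\end{quote}
Define
\[
 W=\sum_v\E\,\Tri(v),\qquad \Gamma=Y+W-\VC .
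\]
The algorithm will aim at $Y+W$, and $\Gamma$ is the amount by which it may
fall short.

The remaining notation is used only in the analysis. Let
$I=\{v:f_v(T)>1/2\}$ and $C=V\setminus I$. The set $I$ is independent,
because an edge inside it would have $x_{uv}>T/4>1$. For $S\subseteq V$
write $f(S,t)=\sum_{v\in S}f_v(t)$, and let
\[
 \ell(t)=\sum_{v\in I}(1-f_v(t)),\qquad R(t)=f(C,t)+\ell(t).
\]
Thus $R(t)$ is the expected number of vertices whose state at time $t$
disagrees with the partition into $I$ (alive) and $C$ (dead).

\begin{theorem}\label{thm:slack}
We have $\VC\le Y\le Y+W\le2\VC$, and in particular $0\le W\le\Gamma$.
Moreover $R(T)\le2\Gamma$, and there is an absolute constant $K$ such that
\begin{equation}\label{eq:decay}
 tR(t)\le\frac{K\,\Gamma}{1+\log_2(T/t)}\qquad\text{for all }0<t\le T .
\end{equation}
\end{theorem}

We prove the theorem at the end of the section. Let $C_1\subseteq C$ be the
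set of vertices with a neighbor in $I$, let $U=C\setminus C_1$, and let
$\alpha$ be the independence number of $G[U]$. Let
$g(t)=2\sum_{uv\in E(G[C])}f_uf_v$. Since $I$ is independent,
\[
 \ell'=\sum_{v\in C}\ \sum_{u\in I,\,u\sim v}f_uf_v,\qquad R'=-g .
\]
Every vertex of $C_1$ has a neighbor $u$ with $f_u>1/2$ throughout $[0,T]$.
Therefore
\begin{equation}\label{eq:blocked}
 \int_0^Tf(C_1,s)\,ds\le2\ell(T)\le2R(T).
\end{equation}

\subsection{Two Monotonicity Properties}

\begin{lemma}\label{lem:concave}
We have $tg(t)\le R(t)$. Consequently $tR(t)$ is nondecreasing.
\end{lemma}
\begin{proof}
Let $D_v^C=\sum_{w\in C,\,w\sim v}f_w$, so that
$g=\sum_{v\in C}f_vD_v^C$. By the Cauchy--Schwarz inequality,
\[
 -g'=2\sum_{v\in C}f_vD_vD_v^C\ge2\sum_{v\in C}f_v(D_v^C)^2
 \ge\frac{2g^2}{R}.
\]
Hence $(1/R)''=g'/R^2+2g^2/R^3\le0$. As $1/R$ is positive and concave,
$t(1/R)'\le1/R$, which says that $tg\le R$. Finally $(tR)'=R-tg$.
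\end{proof}

The next lemma is an analogue of the Caro--Wei bound. It says that vertices
with few living neighbors leave many survivors.

\begin{lemma}\label{lem:survive}
For $0\le t\le\sigma$,
\[
 \sum_{v\in C}\frac{f_v(t)}{1+(\sigma-t)D_v(t)}\le R(\sigma).
\]
\end{lemma}
\begin{proof}
Fix $\sigma$, and put $\rho=\sigma-t$ and $a_v=1/(1+\rho D_v)$. Using
$D_v'=-\sum_{u\sim v}f_uD_u$, we obtain
\[
 (f_va_v)'=\rho\,a_v^2f_v\sum_{u\sim v}f_u(D_u-D_v).
\]
Sum this over $v\in C$. An edge $uv$ inside $C$ contributes
$\rho f_uf_v(a_v^2-a_u^2)(D_u-D_v)\ge0$. An edge with $u\in I$ contributes
at least $-\rho D_va_v^2f_uf_v\ge-f_uf_v$. So
$\sum_{v\in C}f_va_v+\ell$ is nondecreasing on $[0,\sigma]$. Its value at
$\sigma$ is $R(\sigma)$.
\end{proof}

\subsection{Independent Sets and Triangles}

\begin{lemma}\label{lem:cover}
We have $R(T)\le2(Y-\VC)$ and $\alpha\le3(Y-\VC)$.
\end{lemma}
\begin{proof}
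Select each $v\in U$ independently with probability $2f_v(T)\le1$, and
delete one endpoint of each selected edge. This shows that
$\alpha\ge2f(U,T)-2g(T)$. By~\eqref{eq:blocked} and monotonicity,
$f(C_1,T)\le2R(T)/T$. By Lemma~\ref{lem:concave}, $g(T)\le R(T)/T$. Hence
\[
 \alpha\ge2f(C,T)-6R(T)/T=2f(C,T)-R(T)/2 .
\]
An independent set in $U$ can be added to $I$, so $\VC\le|C|-\alpha$. Also
$Y=|C|-f(C,T)+\ell(T)$. Therefore
\[
 Y-\VC\ge\alpha-f(C,T)+\ell(T)\ge R(T)/2 .
\]
The first inequality here also gives
$\alpha\le Y-\VC+R(T)\le3(Y-\VC)$.
\end{proof}

For $S\subseteq V$ let $\Delta(S,s)$ be the sum of $f_u(s)f_v(s)f_w(s)$ over
all triangles $\{u,v,w\}$ of $G[S]$. Let $U_s=\{v\in U:D_v(s)\le4/s\}$. Each
triangle can be found by $\Tri$ in six orders, so~\eqref{eq:scan} gives
\begin{equation}\label{eq:W}
 \frac3{25}\int_0^1s^{3/2}\Delta(U_s,s)\,ds\le W
 \le3\int_0^1s^{3/2}\Delta(V,s)\,ds .
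\end{equation}

\begin{lemma}\label{lem:tri}
We have $Y+W\le2\VC$.
\end{lemma}
\begin{proof}
Let $C^*$ be a minimum vertex cover, let $E^*$ be the set of edges inside
it, and let $x^*=\sum_{e\in E^*}x_e$. Then
$\VC\ge\sum_{v\in C^*}\sum_{u\sim v}x_{uv}\ge Y/2+x^*$. Every triangle has
an edge in $E^*$, so
\[
 \Delta(V,s)\le\sum_{uv\in E^*}f_uf_v\,\frac{D_u+D_v}2
 =-\frac12\sum_{uv\in E^*}(f_uf_v)' .
\]
Integration by parts gives $\int_0^1s\,\Delta(V,s)\,ds\le x^*/2$.
By~\eqref{eq:W}, $W\le3x^*/2\le2\VC-Y$.
\end{proof}

\begin{fact}[Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}]\label{fact:aks}
There is a constant $c_0>0$ such that, for every real $d\ge4$, every
triangle-free graph with $N$ vertices and maximum degree at most $d$ has an
independent set of size at least $c_0N(\ln d)/d$.
\end{fact}

We apply this through the usual sampling and deletion argument.

\begin{lemma}\label{lem:shearer}
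For $0<s<1$,
\[
 \frac{R(s)}2\le f(C_1,s)+\ell(s)+s^{3/2}\Delta(U_s,s)
 +\frac{16\,\alpha}{c_0\,s\ln(1/s)} .
\]
\end{lemma}
\begin{proof}
All functions are evaluated at time $s$. Vertices of $U$ have all their
neighbors in $C$, so Lemma~\ref{lem:concave} gives
$f(U\setminus U_s)\le sg/4\le R/4$. Put $p=s^{3/4}$ and $d=4p/s=4s^{-1/4}$.
Select each $v\in U_s$ independently with probability $pf_v$. In the
selected subgraph, the expected sum of degrees is at most
$p^2g\le p^2R/s$. So the expected number of vertices of degree greater than
$d$ is at most $pR/4$. Delete them, and delete one vertex from each
triangle. The number $N$ of remaining vertices satisfies
\[
 \E N\ge p\big(f(U)-R/2-s^{3/2}\Delta(U_s,s)\big).
\]
By Fact~\ref{fact:aks} we always have
$N\le\alpha d/(c_0\ln d)\le16\alpha p/(c_0s\ln(1/s))$. Combine the two
inequalities and substitute $f(U)=R-f(C_1)-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
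Lemmas~\ref{lem:cover} and~\ref{lem:tri} give everything
except~\eqref{eq:decay}. They also give $\alpha\le3\Gamma$. For $t\ge1/e$,
inequality~\eqref{eq:decay} follows from $tR(t)\le TR(T)\le2T\Gamma$. For
$t<1/e$, integrate Lemma~\ref{lem:shearer} over $s\in[t,\sqrt t]$. On the
left, $R(s)\ge tR(t)/s$ by Lemma~\ref{lem:concave}. On the right we
use~\eqref{eq:blocked}, the bound $\ell(s)\le R(T)$, and~\eqref{eq:W}. The
result is
\[
 \frac14\,tR(t)\ln\frac1t
 \le3R(T)+\frac{25}3W+\frac{16\ln2}{c_0}\,\alpha=O(\Gamma).\qedhere
\]
\end{proof}

\section{Limiting the Variance of a Stage}\label{sec:stage}

For an integer $b\ge1$, \emph{stage $b$} runs from time $t$ to time
$\sigma$, where
\[
 t=T2^{-b},\qquad \sigma=T2^{-\lfloor2b/3\rfloor}.
\]
Let $M=\sigma/t-1$, a positive integer. We have $\sigma\le2T2^{-2b/3}$ and
$\sigma^2/t\le4T2^{-b/3}$. Theorem~\ref{thm:slack} therefore shows that
\begin{equation}\label{eq:three}
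 tR(t)+\sigma R(\sigma)+\frac{\sigma^2}{t}\,\ell(t)=O(\Gamma/b).
\end{equation}
The stage estimates $Y(\sigma)-Y(t)$ with two procedures. The first counts
the deaths that would occur if the neighbors of each vertex were frozen at
time $t$. The second counts the predicted deaths that do not take place.

\begin{quote}
\textbf{The procedure $\Pre_b(v)$.} If $\Life(v,t)\ne\infty$, return $0$.
Run $\Scan(v,t)$, and return $0$ if it fails. Otherwise start a new sequence
of calls to $\Scan(v,t)$, stopping after the first success or after $M$
calls. Return the length of this sequence.

\medskip
\textbf{The procedure $\Cor_b(v)$.} Run $\Life(v,\sigma)$. Return $1$ if it
returns $\infty$ and, for some top-level probe at a time in $(t,\sigma]$,
the recursive call returned a value greater than $t$. Otherwise return $0$.
\end{quote}

\begin{lemma}\label{lem:stage}
The two procedures have the following properties.
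\begin{enumerate}
\item $\sum_v\big(\E\,\Pre_b(v)-\E\,\Cor_b(v)\big)=Y(\sigma)-Y(t)$.
\item On a uniform vertex they make $O(1+\bar rt)$ and $O(1+\bar r\sigma)$
queries in expectation, respectively.
\item $t\sum_v\E[\Pre_b(v)^2]=O(\Gamma/b)$ and
$\sigma\sum_v\E[\Cor_b(v)^2]=O(\Gamma/b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both procedures return $0$ on isolated vertices, so consider the others. Put
\[
 y_v=tD_v(t),\qquad q_v=1-e^{-y_v},\qquad p_v=f_v(t)e^{-My_v}.
\]
With probability $f_v(t)q_v$, the procedure $\Pre_b(v)$ returns
$\min\{J,M\}$, where $J\ge1$ is geometric with success probability $q_v$.
Otherwise it returns $0$. Its mean is therefore
$f_v(t)(1-(1-q_v)^M)=f_v(t)-p_v$.

In $\Life(v,\sigma)$, a recursive call on $w$ at a time in $(t,\sigma]$
returns a value greater than $t$ with probability $f_w(t)$. The probability
that no top-level probe in $[0,t]$ is successful, and no later one gets such
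a value, is thus $f_v(t)e^{-(\sigma-t)D_v(t)}=p_v$. This event implies that
the output is $\infty$. Hence $\E\,\Cor_b(v)=f_v(\sigma)-p_v$, which proves
Item~1.

The expected number of scans in $\Pre_b(v)$ is at most
$f_v(t)(1+q_v\E J)=2f_v(t)$. By Wald's identity it makes at most
$c_v(t)+2tf_v(t)B_v(t)$ probes in expectation. The procedure $\Cor_b(v)$
makes $c_v(\sigma)$ probes in expectation. Item~2 follows from
Theorem~\ref{thm:calls}.

For Item~3, the bounds $\E J=1/q_v$ and $\E J^2\le2/q_v^2$ give
\[
 \E[\Pre_b(v)^2]\le f_v(t)\min\{M^2q_v,\ M,\ 2/q_v\}.
\]
For $v\in I$ this is at most $M^2f_v(t)y_v\le M^2(1-f_v(t))$,
by~\eqref{eq:mono}. For $v\in C$ we use $1/q_v\le1+1/y_v$ to get
\[
 \min\{M,2/q_v\}\le2+\min\{M,2/y_v\}\le2+\frac{3M}{1+My_v}.
\]
Since $My_v=(\sigma-t)D_v(t)$, Lemma~\ref{lem:survive} yields
\[
 t\sum_v\E[\Pre_b(v)^2]
 \le\frac{\sigma^2}t\,\ell(t)+2tR(t)+3\sigma R(\sigma).
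\]
The output of $\Cor_b(v)$ is $0$ or $1$. For $v\in C$ its mean is at most
$f_v(\sigma)$. For $v\in I$ its mean is at most
$f_v(t)-p_v\le Mf_v(t)y_v\le M(1-f_v(t))$. Hence
\[
 \sigma\sum_v\E[\Cor_b(v)^2]\le\sigma R(\sigma)+\frac{\sigma^2}t\,\ell(t).
\]
Both bounds are $O(\Gamma/b)$ by~\eqref{eq:three}.
\end{proof}

\section{The Optimal Algorithms}\label{sec:opt}

The algorithm is the same in both models, except for the choice of a
starting time $t_0=T2^{-b_0}$, where $b_0\ge1$ is an integer. Its stages are
the positive terms of the sequence $b_{i+1}=\lfloor2b_i/3\rfloor$. Together
they cover the interval $[t_0,T]$. Since the $b_i$ decrease geometrically,
the sum of $b^{-1/2}$ over all stages is $O(1)$.

Let $A$ be a large constant. A \emph{batch} with parameter $\theta$ runs a
procedure on $N=\lceil A/(\eps\theta)\rceil$ independent uniform vertices
and multiplies each output by $n/N$. The algorithm runs the following
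batches, where the last two rows are repeated for every stage $b$ with its
times $t$ and $\sigma$.
\begin{center}
\begin{tabular}{lcc}
Procedure & $\theta$ & Expected queries per sample\\ \hline
indicator of $\Life(v,t_0)\ne\infty$ & $t_0$ & $O(1+\bar rt_0)$\\
$\Tri(v)$ & $1$ & $O(1+\bar r)$\\
$\Pre_b(v)$ & $t\sqrt b$ & $O(1+\bar rt)$\\
$-\Cor_b(v)$ & $\sigma\sqrt b$ & $O(1+\bar r\sigma)$
\end{tabular}
\end{center}
Let $X_1,X_2,\ldots$ be all the scaled outputs, and let $\beta=\eps n/100$.
The algorithm returns
\[
 Z=\frac{\eps n}2+\sum_j\Big(X_j-\frac{X_j^2}\beta\Big).
\]
The quadratic term shifts the estimate downward when the variance is large.
Because of it, the algorithm does not need to know $\Gamma$.

\begin{proposition}\label{prop:main}
For every constant $K_1$ there is a constant $A$ such that the following
holds. The algorithm makes $O((\bar r+1/t_0)/\eps)$ queries in expectation.
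If
\begin{equation}\label{eq:start}
 t_0Y(t_0)\le K_1(\Gamma+\eps n),
\end{equation}
then $Z$ is a $(2,\eps)$-estimate with probability at least $24/25$.
\end{proposition}
\begin{proof}
We first verify the cost of $\Tri$; the other rows of the table follow from
Theorem~\ref{thm:calls} and Lemma~\ref{lem:stage}. Given $s$, the expected
number of probes, summed over $v$, is at most
$\sum_v(c_v+2sf_vB_v)=3sn\bar r$. The adjacency test takes one query in the
vertex-pair model. In the neighbor model we perform it by reading the list
of the output $u$ of the first scan. By~\eqref{eq:scan}
and~\eqref{eq:mono}, the expected length of this list, summed over $v$, is
at most
\[
 \sum_vf_v\sum_{u\sim v}sf_u\deg(u)=\sum_usf_uD_u\deg(u)\le n\bd .
\]
Every $\theta$ is $O(1)$, so each batch has $O(1/(\eps\theta))$ samples.
Stage $b$ thus costs $O((\bar r+1/t_0)/(\eps\sqrt b))$ queries. Summing over
the batches gives the query bound.

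The variables $X_j$ are independent, and $\sum_j\E X_j=Y+W$ by
Lemma~\ref{lem:stage}. In each batch $n/N\le\eps n\theta/A$. The output of
$\Pre_b$ is at most $\sigma/t$, the other outputs are at most $1$ in
absolute value, and $\sigma\sqrt b=O(1)$. Hence $|X_j|=O(\eps n/A)$, and we
choose $A$ so large that $|X_j|\le\beta$.

Let $\Sigma=\sum_j\E X_j^2$. A batch for a procedure $P$ contributes
$\frac nN\sum_v\E[P(v)^2]$ to $\Sigma$. By Lemma~\ref{lem:stage},
inequality~\eqref{eq:start} and the bound $W\le\Gamma$,
\[
 \Sigma\le\frac{\eps n}A
 \Big(t_0Y(t_0)+W+\sum_bO\big(\Gamma/\sqrt b\big)\Big)
 =O\Big(\frac{\eps n}A(\Gamma+\eps n)\Big).
\]
The implied constant depends only on $K_1$. So for large $A$ we have
$2\Sigma/\beta\le(\Gamma+\eps n)/4$.

Now $\E Z=Y+W+\eps n/2-\Sigma/\beta$. Since $|X_j-X_j^2/\beta|\le2|X_j|$,
the variance of $Z$ is at most $4\Sigma$. By Chebyshev's inequality, with
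probability at least $24/25$,
\[
 |Z-\E Z|\le10\sqrt\Sigma\le\Sigma/\beta+25\beta=\Sigma/\beta+\eps n/4 .
\]
In that case $Z\le Y+W+3\eps n/4\le2\VC+\eps n$ by
Theorem~\ref{thm:slack}, and
\[
 Z\ge Y+W+\eps n/4-2\Sigma/\beta\ge Y+W-\Gamma=\VC .\qedhere
\]
\end{proof}

\subsection{Bounded Average Degree}

In the neighbor model, first sample $\lceil100/\eps\rceil$ independent
uniform vertices. Let $\hat\kappa$ be $8$ plus the sum of their degrees. Run
the algorithm with the largest $t_0$ of the permitted form such that
$t_0\le\sqrt{\ln\hat\kappa/\hat\kappa}$.

The function $\varphi(z)=\sqrt{z/\ln z}$ is increasing for $z\ge8$, and
$\varphi(z)/z$ is decreasing. So
$\varphi(\hat\kappa)\le\varphi(\kappa)(1+\hat\kappa/\kappa)$. As
$\E\hat\kappa=O(\kappa)$, we get $\E[1/t_0]=O(\varphi(\kappa))$. The
expected number of queries is therefore $O(Q(\bd,\eps))$.

It remains to verify~\eqref{eq:start}. Let $d^*$ be the
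$\lceil\eps n\rceil$-th largest degree, and let
$d_v=\min\{\deg(v),d^*\}$. Then $\sum_vd_v\ge\eps nd^*$. The sum of $d_v$
over the sample has mean $\mu\ge100\sum_vd_v/(\eps n)\ge100d^*$ and variance
at most $d^*\mu\le\mu^2/100$. With probability at least $24/25$ it is at
least $\mu/2$, and then $\sum_vd_v\le\eps n\hat\kappa$. Assume this event.

Put $s=1/\sqrt{\hat\kappa\ln\hat\kappa}$. We have
$1-f_v(s)\le\min\{1,s\deg(v)\}$, and fewer than $\eps n$ vertices have
degree greater than $d^*$. Hence $Y(s)\le\eps n(1+s\hat\kappa)$, and
\[
 Y(t_0)\le Y\le Y(s)+f(C,s)+\ell(T)\le\eps n(1+s\hat\kappa)+R(s)+R(T).
\]
Multiply by $t_0$, using $t_0\le1$, $t_0s\hat\kappa\le1$ and
$t_0\le s\ln\hat\kappa$. By~\eqref{eq:decay},
$sR(s)\le2K\Gamma/\ln\hat\kappa$. We conclude that
\[
 t_0Y(t_0)\le2\eps n+2K\Gamma+2\Gamma .
\]
So Proposition~\ref{prop:main} applies with $K_1=2K+2$, and the total
failure probability is at most $2/25$. This proves Theorem~\ref{thm:upper}
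for the neighbor model.

\subsection{The Vertex-Pair Query Model}

If $\eps<1/n$, read all $\binom n2\le n/\eps$ pairs and return twice the
size of a maximal matching. Otherwise choose $t_0\in(\eps/2,\eps]$. Since
$Y(t_0)\le n$, condition~\eqref{eq:start} holds with $K_1=1$. Here
$\bar r=n$, so the expected number of queries is
$O(n/\eps+1/\eps^2)=O(n/\eps)$. This completes the proof of
Theorem~\ref{thm:upper}.

\section{Matching Lower Bounds}\label{sec:lower}

If $\VC(G_1)>2\VC(G_0)+\eps n$, then no number is a $(2,\eps)$-estimate for
both graphs. A correct algorithm must then distinguish them with advantage
at least $1/3$.

Suppose that $G_0$ is fixed, $G_1$ is random and always satisfies this
inequality, and each fixed query has different answers on the two graphs
with probability at most $p$. Then $\Omega(1/p)$ queries are needed. Indeed,
fix the coins of a $q$-query algorithm and take a union bound over the
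queries it makes on $G_0$. The two executions differ with probability at
most $qp$.

For Item~2 of Theorem~\ref{thm:lower}, let $G_0$ have no edges and let $G_1$
be a uniform matching with $\lfloor\eps n\rfloor+1\le2\eps n$ edges. Each
pair is an edge of $G_1$ with probability at most $8\eps/n$, and the bound
follows. Item~1 needs one construction for each term of $Q$. The first hides
a matching, as in~\cite{PR}.

\begin{lemma}\label{lem:lb1}
If $\bd\ge26$, $\eps\le1/26$ and $n\ge\bd/\eps$, then $\Omega(\bd/\eps)$
queries are needed in the neighbor model.
\end{lemma}
\begin{proof}
Let $h=\lfloor\bd/2\rfloor\ge13$, $h'=\lfloor h/\eps\rfloor\ge26h$ and
$r=\lfloor n/(h+h')\rfloor\ge1$. Let $G_0$ consist of $r$ copies of
$K_{h,h'}$ and isolated vertices. Its average degree is at most $\bd$. As
$\eps n\le2r\eps(h+h')\le3rh$, we have $2\VC(G_0)+\eps n\le5rh$.

To obtain $G_1$, do the following in each copy. Fix a $12$-regular graph on
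the smaller side. For each of its $6h$ edges $aa'$, choose vertices $u,u'$
on the larger side, uniformly subject to all $12h$ choices being distinct.
Replace $au$ and $a'u'$ by $aa'$ and $uu'$, in the same positions of the
adjacency lists. The degrees do not change. The edges $uu'$ form a matching,
so $\VC(G_1)\ge6rh$. Each list entry changes with probability
$12/h'=O(\eps/\bd)$.
\end{proof}

The second construction compares bipartite graphs with locally identical
graphs that have only small independent sets.

\begin{fact}[Bollob\'as~\cite{Bol}]\label{fact:bol}
For every sufficiently large $D$ there are $D$-regular graphs of arbitrarily
large girth in which every independent set contains at most a
$3(\ln D)/D$ fraction of the vertices.
\end{fact}

\begin{lemma}\label{lem:lb2}
Let $k=\bd/\eps$. If $k_0\le k\le1/\eps^2$ for a suitable constant $k_0$,
and $n$ is sufficiently large, then $\Omega(\eps^{-1}\sqrt{k/\ln k})$
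queries are needed in the neighbor model.
\end{lemma}
\begin{proof}
Put
\[
 D=\big\lceil\sqrt{k\ln k}\,\big\rceil,\qquad p_1=\frac{\eps k}D,\qquad
 p_0=p_1-5\eps,\qquad q=\Big\lfloor\frac{p_1}{400\eps^2}\Big\rfloor .
\]
For large $k_0$ we have $D\le k$ and
$0<p_0<p_1\le1/\sqrt{\ln k}\le1/2$. We show that $q$ queries do not suffice.

Take a graph $H$ from Fact~\ref{fact:bol} with girth greater than $q+1$. Its
bipartite double cover $H'$ is also $D$-regular, and its girth is no
smaller. Let $G_1$ consist of $\lfloor p_1n/|V(H)|\rfloor$ copies of $H$,
and let $G_0$ consist of $\lfloor p_0n/|V(H')|\rfloor$ copies of $H'$. Pad
both with isolated vertices. Their average degrees are at most $p_1D=\bd$.
Since $3p_1(\ln D)/D\le3\eps$, for large $n$ we have
\[
 \VC(G_1)\ge(p_1-3\eps)n-|V(H)|>(p_0+\eps)n\ge2\VC(G_0)+\eps n .
\]

Name the vertices and order each adjacency list uniformly at random.
Consider also an ideal process with parameter $p$. Whenever the algorithm
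queries a name that has not appeared before, the process tosses a coin of
bias $p$. On tails the vertex is isolated. On heads it is the root of a new
infinite $D$-regular tree with randomly ordered lists, whose vertices
receive uniform unused names as they are reached.

A run of $q$ queries on $G_i$ can be coupled with the ideal process for
$p=p_i$, with failure probability $O(q^2|V(H)|/n)=o(1)$. To see this, note
that a newly named vertex is uniform among the unseen ones. Up to an error
of $O(q|V(H)|/n)$, it lies in an unvisited component, and it is non-isolated
with probability $p_i$. Within a component, $q$ explored edges cannot close
a cycle.

The ideal transcript is a function of $q$ coins and of randomness that does
not depend on $p$. The Kullback--Leibler divergence between coins of biases
$p_0$ and $p_1$ is at most
$(p_1-p_0)^2/(p_1(1-p_1))\le50\eps^2/p_1$. By Pinsker's inequality, the two
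transcripts have total variation distance at most
$\sqrt{25q\eps^2/p_1}+o(1)\le1/4+o(1)$. This is less than $1/3$ for large
$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, Item 1]
If $\bd\ge1/\eps$, then $Q=O(\bd/\eps)$ and Lemma~\ref{lem:lb1} applies. If
$\bd<1/\eps$, then Lemma~\ref{lem:lb2} gives the second term of $Q$. The
first term follows from Lemma~\ref{lem:lb1} when $\bd\ge26$. When $\bd<26$,
it is at most a constant times the second.
\end{proof}

\end{document}
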